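\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\wt}{\widetilde}
\newcommand{\neben}{\left(\tfrac{-1}{\cdot}\right)}
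\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{ind}

\title{Ibukiyama correspondences between $\Mp_{2n}$ and odd orthogonal groups\\ in every degree and at every level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ishimoto constructed Hecke isomorphisms between spaces of level one automorphic forms on $\Mp_4$ and $\SO_5$ with prescribed discrete series components. We extend them to $\Mp_{2n}$ for all $n$, all discrete series weights and all levels, including the nontempered spectrum. At Iwahori level the result is an isomorphism of Hecke modules. In degree $2$ it identifies the plus space of level $4N$, for squarefree $N$, with a space of Siegel cusp forms of Klingen level $N$. At deeper levels it is an identity of characters in which the weight is twisted by root numbers. An example shows that this twist cannot be avoided.
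\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Ibukiyama \cite{Ibu08,Ibu14} predicted a Shimura type isomorphism for vector valued Siegel cusp forms of degree $2$ and level one. Ishimoto proved it in \cite{Ish1}, and in \cite{Ish2} he treated the weights for which the plus space vanishes.

\begin{theorem}[\cite{Ish1}, {\cite[Theorem 4.1]{Ish2}}]\label{old}
Let $k\ge3$ and $j\ge0$. If $j$ is even, the space $S_{\det^{j+3}\Sym_{2k-6}}(\Sp_4(\Z))$ is isomorphic to $S^+_{\det^{k-1/2}\Sym_j}(\Gamma_0(4),\neben)$. If $j$ is odd, it is isomorphic to the space of level one forms on $\Mp_4(\A)$ which generate a certain large discrete series representation. Both isomorphisms preserve $L$-functions.
\end{theorem}

A companion theorem \cite[Theorem 6.1]{Ish2} deals with the large discrete series of $\SO_5(\R)$. One would like to know what these statements become in other degrees and at other levels. In degree $1$ there is Kohnen's theorem \cite{Koh} for odd squarefree level. Ibukiyama \cite{Ibu26} recently studied plus spaces of level $4N$ in any degree, and remarked that no explicit correspondence like Theorem \ref{old} seems to be known for general levels. We give a correspondence for all degrees and levels.

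Fix $a=(a_1>\dots>a_n>0)$ with $a_i\in\frac12+\Z$. The genuine discrete series $\pi_{a,u}$ of $\Mp_{2n}(\R)$ with infinitesimal character $a$ are indexed by $u\in\{\pm1\}^n$. Those of the real forms of $\SO_{2n+1}$ are indexed by $\delta\in\{\pm1\}^n$; we write $\sigma_{a,\delta}$ for the representation and $\SO(V_\delta)$ for its group. We match the weights by the rule
\begin{equation}\label{rule}
\delta(u)_i=(-1)^{n+a_i-\frac12}\,u_i .
\end{equation}
Let $\cA_{a,u}$ and $\cA_{a,\delta}$ be the spaces of automorphic forms of all levels which generate these representations. They lie in the spaces $\cH_{a,u}$ and $\cH_{a,\delta}$ of square-integrable harmonic spinors of the same weights (Definition \ref{spaces}). In general it is the larger spaces that correspond. At each prime we use an explicit isomorphism $\Sh$ of Grothendieck groups, which extends the Hecke algebra correspondence of Gan--Savin and Takeda--Wood.

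\begin{theorem}[Theorem \ref{iwahori}]
Let $V$ be a rational quadratic space of discriminant $1$ with $V_\infty\cong V_{\delta(u)}$. Every irreducible Iwahori-spherical representation $\sigma$ of $\SO(V)(\A_f)$ has the same multiplicity in $\cH_{a,\delta(u)}(\SO(V))$ as $\Sh(\sigma)$ has in $\cH_{a,u}(\Mp_{2n})$. This also holds with $\cA$ in place of $\cH$ if $a_i-a_{i+1}\ge2$ for all $i<n$, or if $n=2$ and $V$ is indefinite.
\end{theorem}

The theorems of Ishimoto quoted above are the case of degree $2$ and level one. Their distinctions according to the parities of $k$ and $j$ are instances of \eqref{rule}. In degree $2$ we obtain the following classical statement.

\begin{theorem}[Theorem \ref{degtwo}]
Theorem \ref{old} and its companion extend to every squarefree level $N$, even or odd. In particular, for $k\ge3$ and even $j\ge0$,
\[
S_{\det^{j+3}\Sym_{2k-6}}(\Gamma_0'(N))\simeq S^+_{\det^{k-1/2}\Sym_j}(\Gamma_0(4N),\neben),
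\]
where $\Gamma'_0(N)$ is the Klingen congruence subgroup.
\end{theorem}

At a general level, each $A$-parameter $\phi$ carries a sign character $w_\phi$ made of root numbers. It is trivial for the parameters which occur at Iwahori level.

\begin{theorem}[Theorem \ref{main}]
For every $A$-parameter $\phi$ with infinitesimal character $a$, generic or not,
\[
\cH_{a,u}(\Mp_{2n})[\phi]=\sum_{V}\Sh\bigl(\cH_{a,\delta}(\SO(V))[\phi]\bigr),
\]
where $\delta$ is $\delta(u)$ twisted by $w_\phi$, and $V$ runs over the spaces with $V_\infty\cong V_\delta$.
\end{theorem}

One might hope that a better choice of local correspondences, or of the rule \eqref{rule}, would remove the twist. This is false, already for $n=2$ and levels that are powers of $3$ (Theorem \ref{obstruction}).

The proofs use the multiplicity formula of Gan--Ichino \cite{GI} and W.-W.~Li \cite{Li}, and the description by Chen--Li \cite{CL2} of the Hecke algebra correspondence in terms of parameters. For generic $\phi$ our theorems follow quickly from these works and \cite{Ish3}, along the lines of \cite{Ish1,Ish2}. Most of our work concerns nongeneric $\phi$, for which Li's real packets are defined only by character relations. We show that each such packet carries exactly one harmonic spinor of each weight (Proposition \ref{real}). This is modelled on the theory of Adams--Johnson \cite{AJ} for linear groups, and uses the lifting of characters of Adams \cite{Ada98} and Renard \cite{Ren}.

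We do not treat singular infinitesimal characters. Outside the Iwahori blocks Theorem \ref{main} is an identity of characters, and we do not claim there that $\Sh$ preserves irreducibility. Like \cite{Ish1,Ish2}, this paper depends on Arthur's classification \cite{Art}; see the introduction of \cite{Li} for the status of its foundations.

Sections \ref{modular} and \ref{reps} introduce the spaces to be compared, and Section \ref{theorems} states the results. Section \ref{mf} collects the character relations and multiplicity formulae. The proofs occupy Section \ref{proofs}, and the counterexample is in Section \ref{twist}.

\subsection*{Convention \& Notation}
Let $\A=\R\times\A_f$ be the adele ring of $\Q$, and $\psi$ the character of $\Q\backslash\A$ with $\psi_\infty(x)=e^{2\pi ix}$. The Weil representation attached to $\psi_v$ and the form $x^2$ is $\omega=\omega^+\oplus\omega^-$, and $\bar\omega$ is its complex conjugate. Representations of metaplectic groups are genuine, and their parameters are taken relative to $\psi$. We identify semisimple representations of finite length with their characters.

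Quadratic spaces have dimension $2n+1$ and discriminant $1$. The Hasse invariant $\varepsilon(V_v)$ is normalized to be $1$ on the split space, whose group is $\SO_{2n+1}$. The two spaces over $\Q_p$ are $V_p^\pm$.

We write $W_v$ for the Weil group, and put $L_\infty=W_\infty$ and $L_p=W_p\times\SL_2(\C)$. The irreducible $d$-dimensional representation of $\SL_2(\C)$ is $S_d$. The representation $\cD_b$ of $W_\infty$ is induced from $re^{i\theta}\mapsto e^{2ib\theta}$, so $\epsilon(\frac12,\cD_b,\psi_\infty)=i^{2b+1}$ for $b\ge0$. The $L$-parameter attached to a local $A$-parameter $\phi$ is $\varphi_\phi$.

\section{Review on modular forms}\label{modular}
In this section the degree is $2$. Let $\Gamma_0(N)\subset\Sp_4(\Z)$ consist of the matrices $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ with $C\equiv0\bmod N$. Let $\Gamma_0'(N)\subset\Sp_4(\Z)$ be the stabilizer of the line spanned by the first basis vector of $(\Z/N\Z)^4$. We write $S_{\det^k\Sym_j}(\Gamma'_0(N))$ for the usual space of holomorphic cusp forms.

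For $\mu\in(\Z/2\Z)^2$ put $\vartheta_\mu(Z)=\sum_{x\in\Z^2+\mu/2}e^{2\pi i\,{}^txZx}$. For $l\in\{0,1\}$ consider the holomorphic cusp forms $F$ such that
\[
F(\gamma Z)=\Bigl(\frac{-1}{\det D}\Bigr)^l\Bigl(\frac{\vartheta_0(\gamma Z)}{\vartheta_0(Z)}\Bigr)^{2k-1}\Sym_j(CZ+D)F(Z),\qquad\gamma\in\Gamma_0(4N).
\]
The plus space $S^+_{\det^{k-1/2}\Sym_j}(\Gamma_0(4N),\neben^l)$ consists of those $F$ whose Fourier coefficient at $T$ vanishes unless $\frac14(T+(-1)^{k+l}r\,{}^tr)$ is half-integral for some $r\in\Z^2$. In terms of theta components, Ibukiyama's comparison with Jacobi forms of index one reads as follows.

\begin{proposition}[{\cite[Theorem 6.1]{Ibu26}}]\label{plus}
Consider the quadruples $(h_\mu)$ of holomorphic cusp forms of weight $\det^{k-1/2}\Sym_j$ which transform under $\Gamma_0(N)$ with the multiplier system of $(\vartheta_\mu)$ if $k+l$ is odd, and with its complex conjugate if $k+l$ is even. The map $(h_\mu)\mapsto\sum_\mu h_\mu(4Z)$ is an isomorphism from the space of such quadruples onto the plus space.
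\end{proposition}

\section{Representations of metaplectic and orthogonal groups}\label{reps}
Let $\varphi:L_v\to\Sp_{2n}(\C)$ be an $L$-parameter, and $\eta$ a character of the component group $S_\varphi$ of its centralizer. The local Langlands correspondence \cite{She,Art,Ish3} attaches to $(\varphi,\eta)$ a standard module $M(\varphi,\eta)$ of some $\SO(V_v)$ with $\varepsilon(V_v)=\eta(-1)$. Through the theta correspondence \cite{AB,GS1} it also attaches a standard module $\wt M(\varphi,\eta)$ of $\Mp_{2n}(\Q_v)$. These modules form bases of the Grothendieck groups, which we denote by $R(\cdot)$.

Let $\phi$ be a local $L$- or $A$-parameter, and $s$ an element of its centralizer with $s^2=1$. We write $\phi^\pm$ for the $(\pm1)$-eigenspaces of $s$ and define two signs, the second only for $v=p$:
\[
\nu_\phi(s)=\epsilon(\tfrac12,\phi^-|_{L_v},\psi_v),\qquad w_\phi(s)=\epsilon(\tfrac12,\phi^-|_{W_p},\psi_p).
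\]
A summand $\rho\oplus\rho^\vee$ of $\phi^-|_{L_p}$ contributes $\det\rho(-1)$ to both. Hence, for an $L$-parameter $\varphi$, the product $\nu_\varphi w_\varphi$ defines a character of $S_\varphi$.

\subsection{Representations over $p$-adic fields}
\begin{definition}
Let $\Sh_p:R(\SO(V_p^+))\oplus R(\SO(V_p^-))\to R(\Mp_{2n}(\Q_p))$ be the isomorphism given by
\[
\Sh_p M(\varphi,\eta)=\wt M(\varphi,\eta\,\nu_\varphi w_\varphi).
\]
\end{definition}

Let $\cI^\pm$ be the Iwahori-spherical block of $\SO(V_p^\pm)$, and $\wt\cI^\pm$ the Bernstein block of $\omega^\pm$. The functions on $\frac12\Z_p^n/\Z_p^n$ form a subspace $\tau_p$ of $\omega$ which is stable under the preimage of $\Sp_{2n}(\Z_p)$. It is irreducible under the preimage $\wt I$ of the Iwahori subgroup \cite{TW}.

\begin{theorem}[\cite{GS2,TW,CL1,CL2}]\label{hecke}
For every $p$ there are equivalences $\cI^\pm\to\wt\cI^\pm$ which commute with normalized parabolic induction and preserve temperedness. If an irreducible object of $\cI^\pm$ has parameter $(\varphi,\eta)$, then $\varphi$ is trivial on inertia and the image has parameter $(\varphi,\eta\nu_\varphi)$.

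For the sign $+$ the equivalence comes from an isomorphism of the Iwahori--Hecke algebra with the Hecke algebra of $(\wt I,\tau_p)$. It matches the generators $t_1,\dots,t_n$ attached to the simple reflections of the finite Weyl group, normalized by $(t_i+1)(t_i-p)=0$.
\end{theorem}

These papers use a character of conductor $4\Z_p$. We apply them to $\psi_p(x/4)$, which has the same Weil representation as $\psi_p$.

Let $P\subset\Sp_{2n}$ and $P'\subset\SO_{2n+1}$ be standard parabolic subgroups whose Levi subgroups have the same sequence of general linear factors. The whole groups are allowed. Let $K_p$ and $K_p'$ be the inverse images of $P(\mathbb F_p)$ and $P'(\mathbb F_p)$ in the hyperspecial subgroups. We call $K_p$ and $K'_p$ \emph{associated}.

\begin{lemma}\label{blocks}
On $\cI^\pm$ the map $\Sh_p$ is induced by the equivalence of Theorem \ref{hecke}. It sends the span of the remaining blocks onto the span of the remaining blocks. For $\sigma\in\cI^+$ and associated $K_p,K'_p$ we have $\Hom_{\wt K_p}(\tau_p,\Sh_p\sigma)\simeq\sigma^{K_p'}$.
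\end{lemma}
\begin{proof}
The equivalence sends standard modules to standard modules, and $w_\varphi=1$ if $\varphi$ is trivial on inertia. This gives the first assertion. The second follows, since each standard module lies in a single block and $\Sh_p$ is a bijection between the two bases.

The representation of $\wt K_p$ induced from $(\wt I,\tau_p)$ is $\tau_p\otimes\C[K_p/I]$. The standard generators of $\operatorname{End}_{K_p}\C[K_p/I]$ give Hecke operators with the same supports and quadratic relations as the $t_i$ belonging to $P$, so they are these $t_i$. Their common $p$-eigenspace is the summand $\tau_p\otimes1$. Thus both spaces in the last assertion are the common $p$-eigenspace of these $t_i$ in the same Hecke module.
\end{proof}

We call an irreducible representation of $\Mp_{2n}(\Q_p)$ \emph{unramified} if it contains $\tau_p$ under the preimage of $\Sp_{2n}(\Z_p)$. By the lemma, $\Sh_p$ matches the unramified irreducible representations. Hence $\Sh=\bigotimes_p\Sh_p$ is defined on irreducible admissible representations of $\SO(V)(\A_f)$.

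\subsection{Discrete series over the real number field}
Fix $a$ as in the introduction. Let $\pi_{a,u}$ have Harish-Chandra parameter $(u_1a_1,\dots,u_na_n)$. Thus $u=(1,\dots,1)$ gives the holomorphic discrete series of weight $(a_1+1,\dots,a_n+n)$.

If $\delta$ has $m$ entries $+1$, let $V_\delta$ be the real space with $\SO(V_\delta)\cong\SO(2m,2n+1-2m)$. The Harish-Chandra parameter of $\sigma_{a,\delta}$ has the entries $a_i$ with $\delta_i=1$ on $\SO(2m)$, and the others on $\SO(2n+1-2m)$.

All these representations have $L$-parameter $\varphi_a=\bigoplus_i\cD_{a_i}$, and $S_{\varphi_a}=\{\pm1\}^n$. The generic member has $\delta_i=(-1)^{n-i}$, and the theta lift of $\pi_{a,u}$ is $\sigma_{a,(-1)^{n-1}u}$ \cite{AB}. So the characters $\eta_\delta$ of $\sigma_{a,\delta}$ and $\wt\eta_u$ of $\pi_{a,u}$ take the values $(-1)^{n-i}\delta_i$ and $(-1)^{i-1}u_i$ on the $i$-th generator. The value of $\nu_{\varphi_a}$ there is $(-1)^{a_i+1/2}$. Therefore \eqref{rule} says that
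\begin{equation}\label{key}
\eta_{\delta(u)}=\wt\eta_u\,\nu_{\varphi_a}.
\end{equation}

Let $\fk\oplus\fp$ be the complexified Cartan decomposition of a real group with a compact Cartan subgroup, and $\bS=\bS^+\oplus\bS^-$ the spin module of $\fp$. Let $E_\Lambda$ be the irreducible finite-dimensional $\fk$-module with infinitesimal character $\Lambda$. For a Harish-Chandra module $\pi$ with infinitesimal character $\Lambda$, put
\[
D_\Lambda(\pi)=\Hom_\fk(E_\Lambda,\pi\otimes\bS).
\]
If $\pi$ is unitary, the Dirac operator kills this space by Parthasarathy's formula. We write $D_u$ and $D_\delta$ when $\Lambda$ is one of the parameters above, and $\ind_u$ and $\ind_\delta$ for the difference of the dimensions of the two halves.

We use two standard facts \cite{AS}. First, $D_u(\pi_{a,u})$ is one-dimensional. Second, with a suitable labelling of $\bS^\pm$, $\ind_u(\pi)$ is the coefficient of $\pi_{a,u}$ in the expansion of $\pi$ in standard modules. The same holds for $\sigma_{a,\delta}$.

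\subsection{Spaces of automorphic forms}
\begin{definition}\label{spaces}
Taking smooth vectors for $\Mp_{2n}(\A_f)$, we put
\begin{align*}
\cA_{a,u}(\Mp_{2n})&=\Hom_{\Mp_{2n}(\R)}(\pi_{a,u},L^2_{\rm disc}(\Mp_{2n})),\\
\cH_{a,u}(\Mp_{2n})&=\bigoplus_\pi D_u(\pi)\otimes\Hom_{\Mp_{2n}(\R)}(\pi,L^2_{\rm disc}(\Mp_{2n})),
\end{align*}
where $\pi$ runs over the irreducible unitary representations with infinitesimal character $a$. For a rational space $V$ with $V_\infty\cong V_\delta$, we define $\cA_{a,\delta}(\SO(V))$ and $\cH_{a,\delta}(\SO(V))$ in the same way.
\end{definition}

These are semisimple admissible representations of the finite adelic groups. For $K=\prod_pK_p$ as above and a representation $X$ of $\Mp_{2n}(\A_f)$, put
\[
X^{K,\tau}=\Hom_{\wt K}(\textstyle\bigotimes_p\tau_p,X).
\]
When $K=\Sp_{2n}(\widehat\Z)$, this is isomorphic to the space $X^{E_\psi}$ of \cite{Ish2}, by the proof of Proposition 3.1 there.

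An elliptic $A$-parameter is a sum $\phi=\bigoplus_i\phi_i\boxtimes S_{d_i}$ of distinct terms, of total dimension $2n$. Here $\phi_i$ is a self-dual cuspidal representation of a general linear group, symplectic for odd $d_i$ and orthogonal for even $d_i$. Let $\Phi(a)$ be the set of those with infinitesimal character $a$.

For $\phi\in\Phi(a)$, each entry of $a$ belongs to exactly one summand. So the component group $S_\phi$ is the group of $s\in\{\pm1\}^n$ that are constant on each summand, and $\eta_\delta$ restricts to it. The products
\[
\nu_\phi=\prod_v\nu_{\phi_v},\qquad w_\phi=\prod_{p<\infty}w_{\phi_p}
\]
are characters of $S_\phi$.

Let $X[\phi]$ be the sum of the irreducible summands of $X$ which have $L$-parameter $\varphi_{\phi_p}$ for almost all $p$. For a finite set $\Sigma$ of primes, let $X[\phi]_\Sigma$ be obtained by keeping the summands unramified outside $\Sigma$ and dropping their factors at the primes outside $\Sigma$. For our spaces $X[\phi]_\Sigma$ will turn out to have finite length. An identity between infinite sums means that it holds for each $\Sigma$. By Lemma \ref{blocks}, passing to the part unramified outside $\Sigma$ commutes with $\Sh$.

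\section{Main theorems}\label{theorems}
Throughout, $n\ge1$, $a$ and $u$ are arbitrary.

\begin{theorem}\label{main}
The spaces $\cH_{a,u}(\Mp_{2n})$ and $\cH_{a,\delta}(\SO(V))$ are the direct sums of their $\phi$-parts, $\phi\in\Phi(a)$. Given $\phi$, choose any $\delta$ such that $\eta_\delta=\eta_{\delta(u)}w_\phi$ on $S_\phi$. Then
\[
\cH_{a,u}(\Mp_{2n})[\phi]=\sum_{V:\,V_\infty\cong V_\delta}\Sh\bigl(\cH_{a,\delta}(\SO(V))[\phi]\bigr).
\]
Consequently
\[
\sum_u\cH_{a,u}(\Mp_{2n})[\phi]=\sum_{\delta}\ \sum_{V:\,V_\infty\cong V_\delta}\Sh\bigl(\cH_{a,\delta}(\SO(V))[\phi]\bigr).
\]
\end{theorem}

We say that an isomorphism \emph{preserves $L$-functions} if it matches the contributions of irreducible representations which have the same $L$-parameter at every prime.

\begin{theorem}\label{iwahori}
Put $\delta=\delta(u)$.
\begin{enumerate}
\item Let $V_\infty\cong V_\delta$, and let $\sigma$ be an irreducible representation of $\SO(V)(\A_f)$ which is Iwahori-spherical at every prime. Then $\Sh(\sigma)$ is irreducible, and its multiplicity in $\cH_{a,u}(\Mp_{2n})$ equals that of $\sigma$ in $\cH_{a,\delta}(\SO(V))$.
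\item Let $K=\prod K_p$ and $K'=\prod K'_p$ be associated at each prime and hyperspecial at almost all primes. If $\eta_\delta(-1)=-1$, then $\cH_{a,u}(\Mp_{2n})^{K,\tau}=0$. Otherwise let $V$ be the space with $V_\infty\cong V_\delta$ which is split at all primes. Then there is an isomorphism preserving $L$-functions
\[
\cH_{a,u}(\Mp_{2n})^{K,\tau}\simeq\cH_{a,\delta}(\SO(V))^{K'}.
\]
\item Both assertions hold with $\cA$ in place of $\cH$ if $a_i-a_{i+1}\ge2$ for all $i<n$. They also do so if $n=2$, unless $a=(\frac32,\frac12)$ and $V_\delta$ is definite.
\end{enumerate}
\end{theorem}

For the remaining weights, Proposition \ref{real} determines exactly which $\phi$-parts of $\cH$ lie in $\cA$.

\begin{theorem}\label{degtwo}
Let $N$ be squarefree, $k\ge3$, $j\ge0$ and $a=(k+j-\frac32,k-\frac52)$. Let $K$ be the closure of $\Gamma_0(N)$ in $\Sp_4(\widehat\Z)$, and $K'$ the associated group. Put $u=((-1)^{k+j},(-1)^k)$. There are isomorphisms preserving $L$-functions
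\begin{align*}
S_{\det^{j+3}\Sym_{2k-6}}(\Gamma'_0(N))&\simeq\cA_{a,u}(\Mp_4)^{K,\tau},\\
\cA_{a,(-1,1)}(\SO_5)^{K'}&\simeq\cA_{a,-u}(\Mp_4)^{K,\tau}.
\end{align*}
For even $j$ the right-hand sides are isomorphic to $S^+_{\det^{k-1/2}\Sym_j}(\Gamma_0(4N),\neben^l)$, with $l=1$ and $l=0$ respectively. Here the parameters of a form in the plus space are taken relative to $\psi$ if $k+l$ is odd, and relative to $\bar\psi$ if $k+l$ is even.
\end{theorem}

The representation $\sigma_{a,(-1,1)}$ is the large discrete series of $\SO_5(\R)$. For odd $j$ the representations $\pi_{a,\pm u}$ are the two large discrete series of $\Mp_4(\R)$. Thus $N=1$ gives \cite[Theorems 4.1 and 6.1]{Ish2}.

\section{Multiplicity formulae for $\SO(V)$ and $\Mp_{2n}$}\label{mf}
\subsection{Local $A$-packets}
Let $\phi$ be a local $A$-parameter, not necessarily bounded. Let $s_\phi$ be the image of $-1$ in Arthur's $\SL_2(\C)$; we use the same notation globally. Let $\Theta_\phi$ be Arthur's stable character of the split odd orthogonal group. For an $L$-parameter it is the sum of the standard modules.

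For $s$ as in Section \ref{reps}, put $\Theta_{\phi,s}=\Theta_{\phi^+}\otimes\Theta_{\phi^-}$ and
\[
T^V_{\phi,s}=e(\SO(V))\Tr^V_s\Theta_{\phi,s},\qquad\wt T_{\phi,s}=\nu_\phi(s)\,\wt\Tr_s\Theta_{\phi,s}.
\]
Here $e$ is the Kottwitz sign, $\Tr_s^V$ is the Whittaker normalized endoscopic transfer to the pure inner form $\SO(V)$, and $\wt\Tr_s$ is the transfer to $\Mp_{2n}$ of \cite{Li11}. We have $T^V_{\phi,-s}=\varepsilon(V)T^V_{\phi,s}$.

For an $L$-parameter $\varphi$ the character relations read
\begin{equation}\label{ecr}
\sum_VT^V_{\varphi,s}=\sum_\eta\eta(s)M(\varphi,\eta),\qquad\wt T_{\varphi,s}=\sum_\eta\eta(s)\wt M(\varphi,\eta).
\end{equation}
For bounded $\varphi$ see \cite{She,Art,Ish3} and \cite{Ada98,Ren,Luo}. The general case follows by parabolic induction, which is carried out for $\Mp_{2n}$ in \cite[\S4]{Li}. For an $A$-parameter, Li's main local theorem \cite{Li} states that
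\begin{equation}\label{packet}
\wt T_{\phi,s}=\sum_{\chi\in\widehat S_\phi}\chi(ss_\phi)\,\pi_{\phi,\chi},
\end{equation}
where each $\pi_{\phi,\chi}$ is a sum, possibly empty, of irreducible representations. He also shows that $\pi_{1\boxtimes S_{2n},\pm}=\omega^\pm$, and over $\R$ that $\pi_{\mathrm{sgn}\boxtimes S_{2n},\pm}=\bar\omega^\pm$.

The real component of a parameter in $\Phi(a)$ is bounded, by Clozel's purity lemma. Since $a$ is regular, it has the form
\begin{equation}\label{shape}
\phi=(\zeta\boxtimes S_{2r})\oplus\bigoplus_{j=1}^J\cD_{b_j}\boxtimes S_{d_j},\qquad r\ge0,\quad\zeta\in\{1,\mathrm{sgn}\}.
\end{equation}
The summands divide $\{1,\dots,n\}$ into intervals $I_0=\{n-r+1,\dots,n\}$ and $I_1,\dots,I_J$. Fix $x=(x_1\ge\dots\ge x_n\ge0)$ whose level sets are these intervals and whose zero set is $I_0$. A $\theta$-stable parabolic subalgebra $\fq=\fl\oplus\fu$ has \emph{type $x$} if it is defined by a Weyl conjugate of $x$ in the compact Cartan subalgebra. We write $\cR_\fq$ for cohomological induction in the middle degree, which adds $\rho(\fu)$ to the infinitesimal character.

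Arthur's characters for these parameters are those of Adams--Johnson \cite{AJ}, by \cite{AMR}; see also \cite[\S3.2]{Tai}. We need the following two properties.
\begin{itemize}
\item[(AJ1)] We have $T^V_{\phi,s}=\sum_\chi\chi(ss_\phi)\sigma^V_{\phi,\chi}$. The sum $\bigoplus_\chi\sigma^V_{\phi,\chi}$ consists of one module $\cR_\fq(\xi)$ for each conjugacy class of $\fq$ of type $x$, where $\xi$ is a character of the Levi subgroup in the good range.
\item[(AJ2)] We have $\Theta_\phi=\sum\prod_jc(\varphi_j)\,\Theta_{\varphi_0\oplus\dots\oplus\varphi_J}$. The parameters $\varphi_j$ and the coefficients $c(\varphi_j)$ depend only on the $j$-th summand of $\phi$. They come from the expansion in standard modules of a character of $\SO_{2r+1}(\R)$ if $j=0$, and of the quasi-split unitary group in $d_j$ variables if $j\ge1$.

In particular, for $j\ge1$ each $\varphi_j$ is $\bigoplus_{i\in I_j}\cD_{(a_i+a_{i'})/2}|\cdot|^{(a_i-a_{i'})/2}$ for an involution $i\mapsto i'$ of $I_j$. The only $\varphi_0$ that is a sum of characters is $\varphi_{\zeta\boxtimes S_{2r}}$. The coefficient $c_j$ of $\bigoplus_{i\in I_j}\cD_{a_i}$ is $(-1)^{r(r+1)/2}$ for $j=0$, and $(-1)^{\lfloor d_j^2/4\rfloor}$ for $j\ge1$.
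\end{itemize}

\subsection{Multiplicity formulae}
Let $\epsilon_\phi$ be Arthur's character of the global group $S_\phi$. It satisfies $\epsilon_\phi(-1)=1$.

\begin{theorem}[\cite{GI,Li}]\label{mpmf}
The space $L^2_{\rm disc}(\Mp_{2n})$ is the sum of its $\phi$-parts for elliptic $\phi$. The $\phi$-part is the sum of $\bigotimes_v\pi_{\phi_v,\chi_v}$ over the families $(\chi_v)$ with $\prod_v\chi_v=\epsilon_\phi\nu_\phi$ on $S_\phi$. For almost all $p$ the local packet has a unique unramified member, which has multiplicity one and $\chi_p=1$, and the tensor products are restricted with respect to it.
\end{theorem}

For $\SO(V)$ we need only a character identity, which does not involve packets at the nonsplit primes.

\begin{proposition}\label{somf}
The part $X$ of $L^2_{\rm disc}(\SO(V))$ with infinitesimal character $a$ is the sum of the $X[\phi]$, $\phi\in\Phi(a)$. If $V$ is split and $\phi$ is unramified at all primes outside $\Sigma$, then
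\[
X[\phi]_\Sigma=\frac1{|S_\phi|}\sum_{s\in S_\phi}\epsilon_\phi(ss_\phi)\bigotimes_{v\in\Sigma\cup\{\infty\}}T^{V_v}_{\phi_v,s}.
\]
\end{proposition}
\begin{proof}
We follow Ta\"ibi \cite[\S4]{Tai}. For $G=\SO(V)$ the stable trace formula reads $I^G_{\rm disc}(f)=\sum_H\iota(G,H)S^H_{\rm disc}(f^H)$. Here $H=\SO_{2n'+1}\times\SO_{2n''+1}$, for unordered pairs with $n'+n''=n$. The coefficient $\iota(G,H)$ is $1$ if $n'n''=0$, is $\frac14$ if $n'=n''$, and is $\frac12$ otherwise. The identity can be separated according to Satake parameters and infinitesimal characters \cite[\S3.3]{Art}.

If an irreducible unitary representation of $\GL_m(\R)$ has real infinitesimal character, then that character is symmetric under negation. Since $a$ is regular, proper Levi subgroups therefore contribute nothing on the left, and only elliptic parameters contribute on the right. So the left side is the character of $X$, and the right side is a sum over $\phi\in\Phi(a)$ and pairs $\pm s\in S_\phi$.

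By \cite[Theorem 4.1.2 and Lemma 4.4.1]{Art}, the parameter $(\phi^+,\phi^-)$ contributes $|Z(\widehat H)|\,|S_\phi|^{-1}\epsilon_\phi(ss_\phi)\Theta_{\phi,s}$ to $S^H_{\rm disc}$. When $n'=n''$, the pair $\pm s$ gives two parameters of $H$. In every case the total weight of $\pm s$ is thus $2/|S_\phi|$. Finally, the local transfer factors multiply to the adelic one, and the Kottwitz signs multiply to $1$.
\end{proof}

\section{Proofs of the theorems}\label{proofs}
\subsection{Two bounds for harmonic spinors}
The first lemma uses the argument of Vogan--Zuckerman \cite{VZ}; compare Dong--Huang \cite{DH}.

\begin{lemma}\label{induced}
Let the group be connected, and let $\fq$ be defined by an element $y$ of the compact Cartan subalgebra. Let $Z$ be an irreducible module of the Levi subgroup with infinitesimal character $\lambda-\rho(\fu)$, where $\lambda$ is real, regular and positive on the roots of $\fu$. Let $\Lambda$ be a Weyl conjugate of $\lambda$ which is dominant for a Borel subalgebra of $\fk$ contained in $\fq$.

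Then $D_\Lambda(\cR_\fq Z)=0$ unless $\Lambda\in W_\fl\lambda$. In that case $\dim D_\Lambda(\cR_\fq Z)\le\dim D_{\Lambda-\rho(\fu)}(Z)$.
\end{lemma}
\begin{proof}
For an irreducible $\fk$-module $E$, let $E^\circ$ be its space of $(\fu\cap\fk)$-invariants. The multiplicity of $E$ in $\cR_\fq Z$ is at most that of $E^\circ$ in $Z\otimes\C_{2\rho(\fu\cap\fp)}\otimes\Sym(\fu\cap\fp)$ \cite[Chapter V]{KV}. The multiplicity of $E_\Lambda$ in $E\otimes\bS$ is at most that of $E_\Lambda^\circ$ in $E^\circ\otimes\bS$. Moreover $\bS=\bS_\fl\otimes\bigwedge(\fu\cap\fp)\otimes\C_{-\rho(\fu\cap\fp)}$ as an $(\fl\cap\fk)$-module. Hence
\[
\dim D_\Lambda(\cR_\fq Z)\le\dim\Hom_{\fl\cap\fk}\Bigl(E_{\Lambda-\rho(\fu)},\,Z\otimes\bS_\fl\otimes\Sym(\fu\cap\fp)\otimes\textstyle\bigwedge(\fu\cap\fp)\Bigr).
\]
Put $h=\langle\lambda-\rho(\fu),y\rangle$. The element $y$ acts on the source by a scalar at most $h$, with equality only if $\Lambda\in W_\fl\lambda$. Its eigenvalues on the target are at least $h$, and the $h$-eigenspace is $Z\otimes\bS_\fl$.
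\end{proof}

The cohomology of the Weil representation is known \cite{Ada87}. The bound we need has a short direct proof.

\begin{lemma}\label{weil}
If $Z$ is a character, or one of the representations $\omega,\bar\omega$ of $\Mp_{2r}(\R)$, then $\dim D_\Lambda(Z)\le1$.
\end{lemma}
\begin{proof}
The spin module is the multiplicity-free sum of the $E_\kappa$, where $\kappa$ runs over the $\fk$-dominant Weyl conjugates of $\rho$. This settles the case of a character. By duality it remains to treat $\omega$.

Now $\kappa$ and $\Lambda$ are decreasing sequences whose sets of absolute values are $\{1,\dots,r\}$ and $\{\frac12,\dots,r-\frac12\}$. As a $\fk$-module, $\omega=\Sym(\C^r)\otimes\det^{1/2}$. By Pieri's rule, $\dim D_\Lambda(\omega)$ is the number of $\kappa$ with
\[
\Lambda_1>\kappa_1>\Lambda_2>\kappa_2>\dots>\Lambda_r>\kappa_r.
\]
Remove the terms of this chain in order of decreasing absolute value. They come alternately from $\kappa$ and $\Lambda$, starting with $\kappa$. A positive term leaves from the top and a negative one from the bottom. Whenever a term of $\kappa$ is due, the remaining chain has even length, so only one of its ends belongs to $\kappa$. This determines the sign of that term. Hence $\Lambda$ determines $\kappa$.
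\end{proof}

\subsection{The $A$-packets at the real place}
\begin{proposition}\label{real}
Let $\phi$ be as in \eqref{shape}.
\begin{enumerate}
\item The space $D_\delta(\sigma^{V_\delta}_{\phi,\chi})$ is one-dimensional if $\chi=\eta_\delta|_{S_\phi}$, and zero otherwise. The constituent which carries it is $\sigma_{a,\delta}$ if and only if $\delta$ is constant on each of $I_1,\dots,I_J$ and equals $-1$ on $I_0$.
\item The space $D_u(\pi_{\phi,\chi})$ is one-dimensional if $\chi=\nu_\phi\cdot\eta_{\delta(u)}|_{S_\phi}$, and zero otherwise. The constituent which carries it is $\pi_{a,u}$ if and only if $u$ is constant on each of $I_1,\dots,I_J$ and either $r=0$, or $r=1$ and $\delta(u)_n=-\zeta(-1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1: the indices.} Put $c=\prod_jc_j$. An index is the coefficient of a discrete series. So (AJ2), applied to $\phi^\pm$, together with \eqref{ecr} and \eqref{key} gives
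\[
\ind_\delta T^{V_\delta}_{\phi,s}=c\,\eta_\delta(s),\qquad
\ind_u\wt T_{\phi,s}=c\,\nu_\phi(s)\nu_{\varphi_a}(s)\wt\eta_u(s)=c\,\nu_\phi(s)\eta_{\delta(u)}(s).
\]
By Fourier inversion, the index of $\sigma^{V_\delta}_{\phi,\chi}$ or $\pi_{\phi,\chi}$ is $c\chi(s_\phi)$ for the character $\chi$ in the statement, and zero for the others. The assertions on dimensions will therefore follow from
\begin{quote}
$(*)$ at most one isomorphism class of irreducible representations in the packet has $D\ne0$, and for it $\dim D=1$.
\end{quote}
In Lemma \ref{induced}, the condition $\Lambda\in W_\fl\lambda$ singles out one class of $\fq$ of type $x$. Its Levi subgroup has factors $\U(p_j,q_j)$, where $p_j$ and $q_j$ count the entries $+1$ and $-1$ of $\delta$ or $u$ on $I_j$. The last factor is $\SO(2p_0,2q_0+1)$ or $\Sp_{2r}(\R)$.

For the orthogonal group, $(*)$ now follows from (AJ1) and Lemmas \ref{induced} and \ref{weil}, after restriction to the identity component. Steps 2--4 prove $(*)$ for the metaplectic packet
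\[
\Pi=\sum_\chi\pi_{\phi,\chi}=\wt T_{\phi,s_\phi}.
\]

\emph{Step 2: coherent continuation.} Let $\Theta$ be a virtual character with infinitesimal character $a$. For $\mu\in\Z^n$, let $\Theta(\mu)$ be its coherent continuation to $a+\mu$ \cite{SV}. On the regular set of a Cartan subgroup, the product of $\Theta$ with the absolute value of the Weyl denominator is locally a combination of exponentials $e^{wa}$. Passing to $\Theta(\mu)$ multiplies the term $e^{wa}$ by the algebraic character $w\mu$.

The value of this normalized character for $\wt\Tr_s\Theta$, at a point over $g$, is a combination of its values for $\Theta$ at the elements $(h^+,h^-)$ corresponding to $g$. The coefficients are transfer factors, which are locally constant. The eigenvalues of $g$ are the eigenvalues other than $1$ of $h^+$, together with the negatives of those of $h^-$ \cite{Li11}. Consequently
\[
(\wt\Tr_s\Theta)(\mu)=\Bigl(\prod_is_i^{\mu_i}\Bigr)\wt\Tr_s(\Theta(\mu)).
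\]

By (AJ1), $\Theta_{\phi,s}$ is a combination of modules cohomologically induced from characters. Coherent continuation commutes with the Euler characteristic of cohomological induction. By Weyl's character formula, $\Theta_{\phi,s}(\mu)$ is therefore antisymmetric in $a+\mu$ under the Weyl group of the Levi subgroup. We obtain
\begin{align}
\wt T_{\phi,s}(\mu)&=0&&\text{if $a+\mu$ is orthogonal to a root of $\fl$},\label{wall}\\
\wt T_{\phi,s}(-e_n)&=-s_n\wt T_{\phi,s}&&\text{if $r\ge1$}.\label{flip}
\end{align}
In the second line $e_n$ is the last basis vector, and $a-e_n=(a_1,\dots,a_{n-1},-a_n)$.

\emph{Step 3: the constituents of $\Pi$.} We recall some facts on cohomological induction in the good range \cite{SV}, \cite[Chapters VIII and XI]{KV}. The functor $\cR_\fq$ is exact. It sends irreducible modules to irreducible modules and standard modules to standard modules, injectively and without changing the Cartan subgroup of the parameter. Given a standard module, identify the dual of its Cartan subalgebra with $\C^n$ so that the differential of its parameter is $a$. The module comes from some $\fq$ of type $x$ exactly when the Cartan involution fixes $x$, and it then determines the class of $\fq$.

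By (AJ2) and \eqref{ecr}, $\Pi$ is a combination of standard modules whose Cartan involution acts on the coordinates in $I_j$, $j\ge1$, by a permutation $i\mapsto i'$. Such an involution fixes $x$. So every constituent of $\Pi$ is $\cR_\fq(Z)$, with $\fq$ of type $x$ and $Z$ irreducible.

The integral roots for $a$ are $\pm e_i\pm e_{i'}$ with $i\ne i'$. Let $\alpha$ be a simple integral root of $\fl$. Choose $\mu$ so that $a+\mu$ is dominant for the integral roots, positive on the roots of $\fu$, and orthogonal only to $\pm\alpha$. Continuation to $a+\mu$ is then a translation functor, so it sends modules to modules. Since $\Pi$ has nonnegative coefficients, \eqref{wall} shows that this functor kills every constituent. Thus $\cR_\fq(Z(\mu))=0$, and so $Z(\mu)=0$.

The $\tau$-invariant of $Z$ therefore contains all simple integral roots of $\fl$. By Duflo's theorem, the annihilator of $Z$ is the unique maximal ideal of $U(\fl)$ with its infinitesimal character. The $a_i$ with $i\in I_j$ are consecutive, so the unitary factors act by a character $\xi$ determined by $\fq$. On $\mathfrak{sp}_{2r}$ the ideal is the annihilator of $\omega$, because the quotient by this annihilator is the even part of the Weyl algebra $\C[z_i,\partial_i]$, which is simple.

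Thus $Z=\xi\otimes\Omega$, where $\Omega$ is a simple module of the even Weyl algebra. It is genuine, so the $z_i\partial_i$ act semisimply with integer eigenvalues. These elements generate their own centralizer, so $\Omega$ is determined by any one of its weights. Hence it is the even or odd half of a tensor product of modules $\C[z_i]$ and $\C[z_i^{\pm1}]/\C[z_i]$. If both kinds occurred, some root vector $z_i\partial_{i'}\in\fk$ would act injectively, contradicting $\fk$-finiteness. So $\Omega$ is one of $\omega^\pm,\bar\omega^\pm$.

\emph{Step 4: for a given $\fq$, only one of $\omega$ and $\bar\omega$ occurs.} Assume $r\ge1$. The standard modules $M$ and $\bar M$ of $\omega^+$ and $\bar\omega^+$ are distinct and are induced from the Borel subgroup. Those of $\omega^-$ and $\bar\omega^-$ are not induced from it. In the expansion of an irreducible module, all terms other than its own standard module have strictly shorter continuous parameter. Hence $M$ occurs only in the expansion of $\omega^+$, and $\bar M$ only in that of $\bar\omega^+$.

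Let $Y$ be a discrete series occurring in the expansion of $\xi$. If $\cR_\fq(\xi\otimes\omega^+)$ and $\cR_\fq(\xi\otimes\bar\omega^+)$ both occurred in $\Pi$, then $\cR_\fq(Y\otimes M)$ and $\cR_\fq(Y\otimes\bar M)$ would both occur in the expansion of $\Pi$. These two standard modules are induced from $\GL_1^r\times\Mp_{2n-2r}$, with the same discrete series on the second factor. Being distinct, they have different $L$-parameters. But (AJ2) allows only one parameter of this form. So at most one of the two even constituents occurs.

Apply \eqref{flip} in rank $r$ to $1\boxtimes S_{2r}$ and $\mathrm{sgn}\boxtimes S_{2r}$, with $s=\pm1$. This gives $\omega^\pm(-e_r)=\omega^\mp$ and $\bar\omega^\pm(-e_r)=\bar\omega^\mp$. Since $(s_\phi)_n=-1$, \eqref{flip} also gives $\Pi(-e_n)=\Pi$. Hence $\cR_\fq(\xi\otimes\omega^+)$ and $\cR_\fq(\xi\otimes\omega^-)$ have equal multiplicity in $\Pi$, and likewise for $\bar\omega$.

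So the constituents attached to $\fq$ all lie in $\cR_\fq(\xi\otimes\omega)$, or all lie in $\cR_\fq(\xi\otimes\bar\omega)$. If $r=0$, the only candidate is $\cR_\fq(\xi)$. In both cases Lemmas \ref{induced} and \ref{weil} give $(*)$.

\emph{Step 5: the discrete series.} The module $\cR_\fq(Z)$ is a discrete series if and only if $Z$ is. This gives the criterion in (1). In (2) it requires $u$ to be constant on $I_1,\dots,I_J$, and either $r=0$, or $r=1$ and $\Omega$ odd.

Suppose $u$ is constant on these intervals and $r=1$. An even $\Omega$ is a principal series minus a discrete series. So the index $c\chi(s_\phi)$ is $1$ if $\Omega$ is odd and $-1$ if it is even. We compute this index summand by summand, using $\chi=\nu_\phi\nu_{\varphi_a}\wt\eta_u$.

Let $j\ge1$. If $d_j$ is odd, then $c_j=1$ and $s_\phi$ is trivial on $I_j$. If $d_j$ is even, then $\nu_\phi$ and $\nu_{\varphi_a}$ both contribute $i^{(2b_j+1)d_j}=\pm1$, while $\wt\eta_u$ contributes $(-1)^{d_j/2}=c_j$. So only $I_0$ matters, and
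\[
c\chi(s_\phi)=c_0\,\zeta(-1)\,\delta(u)_n=-\zeta(-1)\delta(u)_n.\qedhere
\]
\end{proof}

\subsection{The $A$-packets at the finite places}
Over $\Q_p$ put $T_{\phi,s}=T^{V_p^+}_{\phi,s}+T^{V_p^-}_{\phi,s}$.

\begin{lemma}\label{finite}
For every $A$-parameter $\phi$ over $\Q_p$,
\[
\wt T_{\phi,s}=\nu_\phi(s)w_\phi(s)\Sh_p(T_{\phi,s}).
\]
If $\phi$ is nontrivial on inertia, then $T_{\phi,s}$ and $\wt T_{\phi,s}$ have no component in $\cI^\pm$ and $\wt\cI^\pm$ respectively.
\end{lemma}
\begin{proof}
By \cite[\S2.2]{Art}, $\Theta_{\phi^\pm}$ is a combination of characters $\Theta_{\varphi^\pm}$, where $\varphi^\pm$ has the same infinitesimal parameter as $\varphi_{\phi^\pm}$. Thus $\Theta_{\phi,s}=\sum m_\varphi\Theta_{\varphi,s}$, the sum being over pairs $\varphi=\varphi^+\oplus\varphi^-$.

The sign $w_\varphi(s)$ is the root number of the infinitesimal parameter of $\varphi^-$, because twists by $|\cdot|^t$ and $|\cdot|^{-t}$ change a root number by inverse factors. Hence $w_\varphi(s)=w_\phi(s)$ for every term. By \eqref{ecr} and the definition of $\Sh_p$,
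\[
\wt\Tr_s\Theta_{\varphi,s}=\nu_\varphi(s)\sum_\eta\eta(s)\wt M(\varphi,\eta)=w_\varphi(s)\sum_\eta\eta(s)\Sh_pM(\varphi,\eta)=w_\phi(s)\Sh_p(T_{\varphi,s}).
\]
Summing with the coefficients $m_\varphi$ gives the formula. Each $\varphi$ agrees with $\phi$ on inertia, so the last assertion follows from Theorem \ref{hecke}.
\end{proof}

\subsection{Proofs of the main theorems}
\begin{proof}[Proof of Theorem \ref{main}]
The decompositions follow from Theorem \ref{mpmf} and Proposition \ref{somf}. Fix $\phi\in\Phi(a)$, and let $\Sigma$ contain the primes where $\phi$ is ramified. Let $V$ be split at the primes outside $\Sigma$, with $V_\infty\cong V_\delta$. Propositions \ref{somf} and \ref{real}(1) and (AJ1) give
\[
\cH_{a,\delta}(\SO(V))[\phi]_\Sigma=\frac1{|S_\phi|}\sum_s(\epsilon_\phi\eta_\delta)(ss_\phi)\bigotimes_{p\in\Sigma}T^{V_p}_{\phi_p,s}.
\]
A family $(V_p)_{p\in\Sigma}$ comes from such a $V$, necessarily unique, exactly when $\prod_p\varepsilon(V_p)=\eta_\delta(-1)$. For any other family the expression on the right vanishes, because the terms $s$ and $-s$ cancel. Hence
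\begin{equation}\label{soside}
\sum_V\cH_{a,\delta}(\SO(V))[\phi]_\Sigma=\frac1{|S_\phi|}\sum_s(\epsilon_\phi\eta_\delta)(ss_\phi)\bigotimes_{p\in\Sigma}T_{\phi_p,s}.
\end{equation}

It suffices to prove the theorem for large $\Sigma$. Put $\nu_f=\prod_{p<\infty}\nu_{\phi_p}$. By Proposition \ref{real}(2), only $\chi_\infty=\nu_{\phi_\infty}\eta_{\delta(u)}$ contributes to $\cH_{a,u}$, and it contributes once. The condition in Theorem \ref{mpmf} becomes $\prod_p\chi_p=\epsilon_\phi\eta_{\delta(u)}\nu_f$. By \eqref{packet},
\[
\cH_{a,u}(\Mp_{2n})[\phi]_\Sigma=\frac1{|S_\phi|}\sum_s(\epsilon_\phi\eta_{\delta(u)}\nu_f)(ss_\phi)\bigotimes_{p\in\Sigma}\wt T_{\phi_p,s}.
\]
By Lemma \ref{finite}, the tensor product equals $(\nu_fw_\phi)(s)\Sh\bigl(\bigotimes_pT_{\phi_p,s}\bigr)$.

The restriction to $L_p$ of the $(-1)$-eigenspace of $s_\phi$ has the form $\rho\oplus\rho^\vee$, so $(\nu_fw_\phi)(s_\phi)=1$. The coefficient of $\Sh\bigl(\bigotimes_pT_{\phi_p,s}\bigr)$ is therefore $|S_\phi|^{-1}(\epsilon_\phi\eta_{\delta(u)}w_\phi)(ss_\phi)$. Comparison with \eqref{soside} proves the first identity.

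Finally, extend $w_\phi$ to a character $w$ of $\{\pm1\}^n$. The equation $\eta_\delta=\eta_{\delta(u)}w$ defines a bijection $u\mapsto\delta$. Summing over $u$ gives the second identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iwahori}]
By Lemma \ref{finite} and the formulae just obtained, only parameters $\phi$ that are trivial on every inertia group can contribute to the multiplicities in question. For these $w_\phi=1$, so we may take $\delta=\delta(u)$ in Theorem \ref{main}. Lemma \ref{blocks} then gives (1).

Only representations lying in $\wt\cI^+$ at every prime contribute to $\cH_{a,u}(\Mp_{2n})^{K,\tau}$. They can come only from a space $V$ that is split at all primes, and such a space exists if and only if $\eta_\delta(-1)=1$. Now (2) follows from (1), Theorem \ref{hecke} and Lemma \ref{blocks}.

By Proposition \ref{real}, on either side $\cA[\phi]$ is $\cH[\phi]$ or zero, according to the criterion given there. To prove (3) we check that the two criteria agree for each contributing $\phi$. Note that a quadratic character of $\Q^\times\backslash\A^\times$ which is unramified at all primes is trivial.

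Suppose first that all intervals $I_j$ have length at most one. This is the case if $a_i-a_{i+1}\ge2$ for all $i<n$. If $r=0$, both criteria hold. If $r=1$, the global summand containing $\zeta\boxtimes S_2$ has dimension $2$, since otherwise it would also contain some $\cD_b\boxtimes S_2$. So $\zeta=1$, and both criteria say $\delta_n=-1$.

When $n=2$, two cases remain. If $\phi_\infty=\cD_b\boxtimes S_2$, then $b\in\Z$ and $\phi=\phi_1\boxtimes S_2$. The quadratic central character of $\phi_1$ is then odd, hence ramified at some prime, so $\phi$ does not contribute. If $r=2$, then $a=(\frac32,\frac12)$. The metaplectic criterion fails, and so does the orthogonal one unless $V_\delta$ is definite.
\end{proof}

\begin{remark}
Some restriction is needed in Theorem \ref{iwahori}(3). Let $n=3$ and $\phi=\Delta\boxtimes S_3$, where $\Delta$ is attached to Ramanujan's cusp form, so that $a=(\frac{13}2,\frac{11}2,\frac92)$. Choose $u=\pm(1,1,1)$ with $\eta_{\delta(u)}(-1)=1$. By \eqref{soside}, $\phi$ occurs at level one. By Proposition \ref{real} it occurs in $\cA_{a,u}$ but not in $\cA_{a,\delta(u)}$, because $\delta(u)$ alternates.
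\end{remark}

\begin{proof}[Proof of Theorem \ref{degtwo}]
By \eqref{rule}, $\delta(\pm u)=\pm(1,-1)$. So Theorem \ref{iwahori}(2) and (3) apply with the split space $V$.

For $p\mid N$ the group $K'_p$ is attached to the stabilizer of an isotropic plane. Under $\SO_5\cong\PGSp_4$ this is the Klingen parabolic subgroup, and $\sigma_{a,(1,-1)}$ is the holomorphic discrete series of weight $\det^{j+3}\Sym_{2k-6}$. Square-integrable automorphic forms with a discrete series component at the real place are cuspidal \cite{Wal}. Strong approximation now gives
\[
\cA_{a,(1,-1)}(\SO_5)^{K'}\simeq S_{\det^{j+3}\Sym_{2k-6}}(\Gamma'_0(N)).
\]
This proves the two isomorphisms.

In the same way, $\cA_{a,(1,1)}(\Mp_4)^{K,\tau}$ is the space of quadruples in Proposition \ref{plus} with the multiplier system of $(\vartheta_\mu)$. Indeed, the $\vartheta_\mu$ are the theta functions attached to the standard basis of $\bigotimes_p\tau_p$. Conjugation by $\operatorname{diag}(1_2,-1_2)$ changes the sign of $u$ and replaces $\psi$ by $\bar\psi$. So it identifies $\cA_{a,(-1,-1)}(\Mp_4)^{K,\tau}$ with the space of quadruples with the conjugate multiplier system.

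Thus the plus space with character $\neben^l$ belongs to the sign vector $(-1)^{k+l-1}(1,1)$. For even $j$ this is $u$ if $l=1$, and $-u$ if $l=0$.
\end{proof}

\section{Necessity of the twist}\label{twist}
\begin{theorem}\label{obstruction}
Let $n=2$ and $a=(\frac52,\frac12)$, and consider only representations unramified at all primes other than $3$. There are $\delta_0$ and $\phi,\phi'\in\Phi(a)$ with the following properties.
\begin{enumerate}
\item Neither $\phi$ nor $\phi'$ occurs in $\bigoplus_V\cH_{a,\delta_0}(\SO(V))$.
\item For every $u$, at least one of them occurs in $\cH_{a,u}(\Mp_4)$.
\end{enumerate}
In particular, no matching of weights makes the sets of Hecke eigensystems on the two sides equal.
\end{theorem}
\begin{proof}
Let $\phi_f$ be the automorphic representation of the newform
\[
f=\eta(z)^6\eta(3z)^6=q-6q^2+9q^3+\cdots
\]
of weight $6$ and level $3$. The coefficient $9$ shows that its component at $3$ is the untwisted Steinberg representation. Put $\phi=(\phi_f\boxtimes S_1)\oplus(1\boxtimes S_2)$, and write $s=(s_1,s_2)$ for elements of $S_\phi=\{\pm1\}^2$.

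Consider the $L$-parameters $\varphi_1=S_2\oplus|\cdot|^{1/2}\oplus|\cdot|^{-1/2}$ and $\varphi_2=S_2\oplus S_2$ over $\Q_3$. Both have component group of order $2$. The trivial representation of $\SO_3(\Q_3)$ is a principal series minus the Steinberg representation. So for $s\ne\pm1$ we have
\begin{equation}\label{diff}
\Theta_{\phi_3,s}=\Theta_{\varphi_1,s}-\Theta_{\varphi_2,s}.
\end{equation}
The standard module of $\GL_4(\Q_3)$ with parameter $\varphi_1$ has two constituents, with parameters $\varphi_1$ and $\varphi_2$. Arthur's definition therefore gives $\Theta_{\phi_3}=\Theta_{\varphi_1}\pm\Theta_{\varphi_2}$. With the plus sign, the member $\frac12(T^{V_3^+}_{\phi_3,s_\phi}-T^{V_3^+}_{\phi_3,1})$ of Arthur's packet for the split group would be $-M(\varphi_2,+)$, which is impossible. So \eqref{diff} holds for all $s$, and \eqref{ecr} gives
\[
T_{\phi_3,s}=M(\varphi_1,+)-M(\varphi_2,+)+s_1M(\varphi_1,-)-s_1s_2M(\varphi_2,-).
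\]
Exactly one character of $S_\phi$ is absent from this expression. By \eqref{soside} with $\Sigma=\{3\}$, there is exactly one $\delta_0$ such that $\phi$ does not occur in $\bigoplus_V\cH_{a,\delta_0}(\SO(V))$.

Let $\zeta$ be the quadratic character of conductor $3$, and put $\phi'=\phi\otimes\zeta$. The composite of $\zeta$ with the spinor norm is an automorphic character of $\SO(V)$. It is trivial on the hyperspecial subgroups at $p\ne3$ and on the identity component at the real place. Multiplication by it exchanges the $\phi$-part and the $\phi'$-part. So $\phi'$, too, is absent exactly for $\delta=\delta_0$. This proves (1).

We have $w_\phi=1$, while $w_{\phi'}$ takes the value $\zeta_3(-1)=-1$ on both generators. Since $\Sh$ is injective, Theorem \ref{main} shows that $\phi$ is absent from $\cH_{a,u}(\Mp_4)$ only if $\delta(u)=\delta_0$. It shows that $\phi'$ is absent only if $\delta(u)=-\delta_0$. These two conditions exclude each other, which proves (2).
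\end{proof}

\end{document}
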